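\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Orb}{\mathcal O}
\DeclareMathOperator{\gr}{GR}
\DeclareMathOperator{\crec}{CR}
\DeclareMathOperator{\scr}{SCR}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized Recurrence with Prescribed Jump Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

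\begin{abstract}
Wiseman's theorem $\gr(f^k)=\gr(f)$ says that the strong chains defining Auslander's generalized recurrent set may be required to jump, and to end, only at multiples of $k$. We find all sets of times with this property. The jumps can be confined to $J$ and the lengths to $T$, for every continuous map of a compact metric space, if and only if the positive differences of $J$ together with $1$ form an additive basis of finite order and $T$ is a set of Bohr recurrence. For a given map and point, we also describe the possible lengths in terms of Lyapunov functions.
\end{abstract}

\maketitle

\section{Introduction}

The generalized recurrent set $\gr(f)$ of a map $f$ is the set on which no continuous Lyapunov function strictly decreases. It goes back to Auslander (\cite{Aus} for flows; see \cite{A,AA} for maps, and \cite{BSW} for a recent survey). By work of Fathi and Pageault (\cite{FP}), it is also the set of points that are strong chain recurrent, in the sense of Easton (\cite{E}), for every compatible metric. Wiseman used strong chains to prove that $\gr(f^k)=\gr(f)$ for all $k\ge1$ (\cite[Thm.~5.1]{W1}).

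A chain for $f^k$ is a chain for $f$ whose jumps occur at multiples of $k$ and whose length is a multiple of $k$. It is therefore natural to prescribe an arbitrary set $J$ of jump times and an arbitrary set $T$ of lengths, and to ask whether the resulting set $\gr_{J,T}(f)$ is still all of $\gr(f)$. We answer this question completely (Theorem~\ref{thm:main}): \emph{$\gr_{J,T}(f)=\gr(f)$ for every $f$ if and only if every positive integer is a sum of boundedly many ones and positive differences of elements of $J$, and $T$ is a set of Bohr recurrence.} Wiseman's theorem is the case $J=T=k\N$. We may equally take $J=T$ to be the squares, the cubes, or the shifted primes $p-1$, but not the primes or the powers of $2$. For such $J$ we also obtain an exact criterion for each individual map and point (Theorem~\ref{thm:pointwise}), in terms of functions that are eigenfunctions up to an error dominated by the decrease of a Lyapunov function.

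The closest earlier results concern the lengths alone, with no restriction on the jumps. In proving that $\gr(f\times g)=\gr(f)\times\gr(g)$, Wiseman showed that the lengths of the strong $\ep$-chains from a strong chain recurrent point to itself contain an IP-set (\cite[\S3]{W2}). For maps that are transitive with respect to strong chains, Akin and Wiseman used barrier functions to prove a dichotomy between mixing and the existence of an equicontinuous factor (\cite{AW}; see \cite{RW} for ordinary chains). For minimal maps, Bohr sets of lengths can be obtained from classical theorems on difference sets (\cite{Fol,EK}). We assume no transitivity, and our main difficulty is that $J$ may have arbitrarily long gaps, during which a chain cannot be corrected. We borrow the barrier functions of \cite{FP}, and the classical device of building a compact group from the orbit of a function in $L^1$ of an invariant measure (see \cite{GW}). Since our chains may jump many times, we do not address Katznelson's question of whether Bohr recurrence implies topological recurrence (\cite{Kat}).

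Section~\ref{sect:defns} contains definitions and examples. In Section~\ref{sect:barrier} we extract a compact group from the barrier functions, and in Section~\ref{sect:lengths} we use it to find the lengths of chains with jumps in $J$. The main theorem is proved in Section~\ref{sect:times}. Section~\ref{sect:relation} treats the same question for ordinary chain recurrence and for a fixed metric.

\section{Definitions and examples}\label{sect:defns}

In what follows, $f$ is a continuous self-map of a compact metrizable space $X$, all metrics on $X$ are compatible with the topology, and $\N=\{1,2,\dots\}$.

\begin{defn}
A \emph{chain} of length $n\ge1$ from $x$ to $y$ is a sequence $(x=x_0,x_1,\dots,x_n=y)$ in $X$. It \emph{jumps at time $i$} if $x_i\ne f(x_{i-1})$. For $J\subset\N$, it is a \emph{$J$-chain} if all of its jump times lie in $J$. Given a metric $d$, its \emph{errors} are the numbers $d(f(x_{i-1}),x_i)$, and its \emph{cost} is their sum.
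\end{defn}

Thus a strong $\ep$-chain is a chain of cost at most $\ep$. Let $\G f$ be the smallest closed, transitive relation on $X$ that contains the graph of $f$. A \emph{Lyapunov function} is a continuous $\theta:X\to\R$ with $\theta\circ f\le\theta$. We use the following known facts (see \cite[Prop.~4.1 and Thm.~4.4]{W1} for the first and \cite[p.~51]{AA} for the second).

\begin{prop}[\cite{A,AA,FP,W1}]\label{prop:known}\leavevmode
\begin{enumerate}
\item The following are equivalent, and define the statement $x\in\gr(f)$: for every metric there are chains from $x$ to $x$ of arbitrarily small cost; $(x,x)\in\G f$; every Lyapunov function satisfies $\theta(f(x))=\theta(x)$.
\item For $x\ne y$, we have $(x,y)\in\G f$ if and only if $\theta(x)\ge\theta(y)$ for every Lyapunov function $\theta$.
\end{enumerate}
\end{prop}

\begin{defn}
For $J,T\subset\N$, let $\gr_{J,T}(f)$ be the set of $x\in X$ such that, for every metric and every $\ep>0$, there is a $J$-chain from $x$ to $x$ with length in $T$ and cost less than $\ep$.
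\end{defn}

Clearly $\gr_{J,T}(f)\subset\gr_{\N,\N}(f)=\gr(f)$.

\begin{ex}
We have $\gr_{k\N,k\N}(f)=\gr(f^k)$. More generally, if $S$ is the set of partial sums of a sequence $k_1,k_2,\dots$ in $\N$, then $\gr_{S,S}(f)$ is defined by strong chains that apply $f^{k_1},f^{k_2},\dots$ in turn. The squares correspond to $f,f^3,f^5,\dots$.
\end{ex}

\begin{defn}
For $J\subset\N$, let
\[
D(J)=\{1\}\cup\{s'-s: s,s'\in J,\ s<s'\}.
\]
Let $\ord_J(n)$ be the least number of elements of $D(J)$, repetitions allowed, whose sum is $n$, with $\ord_J(0)=0$. We say that $J$ has \emph{finite order} if $\ord_J$ is bounded.
\end{defn}

\begin{defn}
A \emph{Bohr set} with \emph{frequencies} $\lambda_1,\dots,\lambda_r$ (complex numbers of modulus one) is a set of the form
\[
\{n\in\N: |\lambda_i^n-1|<\eta\text{ for }i=1,\dots,r\},\qquad\eta>0.
\]
A set $T\subset\N$ is a \emph{set of Bohr recurrence} if it meets every Bohr set.
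\end{defn}

Each $k\N$ is a Bohr set, and the intersection of two Bohr sets contains another. So a set of Bohr recurrence meets every Bohr set in an infinite set.

\begin{ex}\label{ex:sets}
The set $k\N$ has finite order, and it is a set of Bohr recurrence by the pigeonhole principle. If $s_0=\min J$, then each $s\in J$ equals $(s-s_0)+s_0\cdot1$. Hence $J$ has finite order whenever $J\cup\{1\}$ is an additive basis of finite order. By the theorems of Hilbert--Waring and Schnirelmann (see \cite{Nat}), this applies to the $m$th powers and to the primes. The set $\{p-1: p\text{ prime}\}$ has the same differences as the primes, so it too has finite order. The $m$th powers and the numbers $p-1$ are sets of Bohr recurrence (see \cite{KMF}), while the primes miss $4\N$.

If $J$ is the set of powers of $2$, then $D(J)$ has $O(\log^2N)$ elements below $N$, so $J$ does not have finite order. A similar count applies to the set of sums of distinct numbers $2^{2^i}$, which is a set of Bohr recurrence by the pigeonhole principle. Thus neither property implies the other.
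\end{ex}

\section{The barrier functions $u_s$}\label{sect:barrier}

Fix a set $J$ of finite order (necessarily infinite), a point $x\in X$, and a metric $d$. For $s\in J$, let $u_s(y)$ be the infimum of the costs of the $J$-chains of length $s$ from $x$ to $y$. This is the barrier function of \cite{FP}, with the length and the jump times prescribed. Since the last step may be a jump, $u_s$ is $1$-Lipschitz, with $u_s(f^s(x))=0$ and $0\le u_s\le\diam X$. Extending a chain by a piece of orbit shows that
\begin{equation}\label{eq:mono}
u_{s'}\circ f^{s'-s}\le u_s\qquad\text{for $s<s'$ in $J$.}
\end{equation}
By the Arzel\`a--Ascoli theorem, the family $\{u_s\}$ is totally bounded in the supremum norm $\|\cdot\|$ of $C(X)$. Fix a function $w$ that is a uniform limit of $u_s$ along some sequence in $J$ tending to infinity. We show that $w$ behaves like a Lyapunov function along a family of Bohr sets.

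\begin{thm}\label{thm:ap}
There exist a compact abelian group $K$ with an invariant metric $|g-h|$, and an element $\alpha\in K$ with $\N\alpha$ dense in $K$, such that for every $\eta>0$,
\[
w\circ f^n\le w+|n\alpha|+\eta\qquad\text{on $X$, for all sufficiently large $n$.}
\]
\end{thm}

We need two lemmas. For $\delta>0$, set
\[
E_\delta=\{e\in\N: w\circ f^e\le w+\delta\text{ on }X\},
\]
and note that $E_\delta+E_{\delta'}\subset E_{\delta+\delta'}$.

\begin{lemma}\label{lem:syndetic}
For each $\delta>0$, every positive integer lies within a bounded distance of $E_\delta$.
\end{lemma}

\begin{proof}
Let $\kappa=\max\ord_J$ and $\eta=\delta/(4\kappa)$. Choose $s_0\in J$ with $\|u_{s_0}-w\|<\eta$, and let $J'=\{s\in J:s>s_0\}$. Choose a finite set $A\subset J'$ such that each $u_s$ with $s\in J'$ is within $\eta$ of some $u_a$ with $a\in A$. Finally, choose $s_1\in J$ with $s_1>\max A$ and $\|u_{s_1}-w\|<\eta$.

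Let $s<s'$ be in $J'$, and take $a,a'\in A$ with $u_a$ and $u_{a'}$ within $\eta$ of $u_s$ and $u_{s'}$, respectively. Three applications of \eqref{eq:mono} give
\[
w\circ f^{s_1-a'}\le u_{s'}+2\eta,\qquad u_{s'}\circ f^{s'-s}\le u_a+\eta,\qquad u_a\circ f^{a-s_0}\le w+\eta.
\]
Therefore $(s_1-a')+(s'-s)+(a-s_0)\in E_{4\eta}$, and so $s'-s$ is within $2s_1$ of $E_{4\eta}$.

Let $a_0=\min J'$. A difference $s'-s$ of elements of $J$ with $s\le s_0$ and $s'>a_0$ is within $a_0$ of $s'-a_0$, which is of the kind just considered. Only finitely many elements of $D(J)$ remain. Hence there is an $L$ such that every element of $D(J)$ is within $L$ of $E_{4\eta}$. Adding at most $\kappa$ of them, we find that every positive integer is within $\kappa L$ of $E_{4\kappa\eta}=E_\delta$.
\end{proof}

\begin{lemma}\label{lem:group}
There exist a compact abelian group $K$ with an invariant metric $|g-h|$, an element $\alpha$ with $\N\alpha$ dense in $K$, and a closed set $Z\subset X$ such that
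\begin{enumerate}
\item $f(Z)\subset Z$, and $Z$ meets the $\omega$-limit set of every point of $X$;
\item $|w(f^n(z))-w(z)|\le|n\alpha|$ for all $z\in Z$ and $n\ge0$;
\item $\sup\{|e\alpha|:e\in E_\delta\}\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\sum_{i\ge1}2^{-i}\mu_i$, where $(\mu_i)$ is a dense sequence of $f$-invariant Borel probability measures, and let $Z$ be the support of $\mu$. Then $Z$ contains the support of every invariant measure. Every $\omega$-limit set carries such a measure, so (1) holds. The operator $U\phi=\phi\circ f$ preserves the norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ of $L^1(\mu)$ and $L^\infty(\mu)$.

We first construct $K$. If $e\in E_\delta$, then $U^ew-w$ is at most $\delta$ and has integral zero, so
\begin{equation}\label{eq:L1}
\|U^ew-w\|_1\le2\delta.
\end{equation}
The formula $(m,n)\mapsto\|U^{|m-n|}w-w\|_1$ defines an invariant pseudometric on $\Z$, which is totally bounded by \eqref{eq:L1} and Lemma~\ref{lem:syndetic}. Let $K$ be its Hausdorff completion, a compact abelian group, and let $\alpha$ be the image of $1$. A nonempty closed subsemigroup of a compact group is a subgroup, so $\N\alpha$ is dense. The map $n\alpha\mapsto U^nw$ ($n\ge0$) extends to an isometric embedding $g\mapsto w_g$ of $K$ in $L^1(\mu)$, and $Uw_g=w_{g+\alpha}$.

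Next we introduce a second metric. The norm $\|\cdot\|_\infty$ is lower semicontinuous for $L^1$ convergence. In particular, each $w_g$ is essentially bounded, and we may define $|g|=\|w_g-w\|_\infty$. Given $g,h,k\in K$, choose $n_i\in\N$ with $n_i\alpha\to k$. Then $U^{n_i}(w_g-w_h)\to w_{g+k}-w_{h+k}$ in $L^1$, so
\[
\|w_{g+k}-w_{h+k}\|_\infty\le\|w_g-w_h\|_\infty .
\]
The same inequality for $-k$ gives equality. Thus $|g-h|=\|w_g-w_h\|_\infty$ is an invariant metric, which we call the \emph{strong} metric. It dominates the original metric, and its closed balls are closed in the original topology. Statement (2) holds because $w$ is continuous and $Z$ is the support of $\mu$. Statement (3) will follow from \eqref{eq:L1} once we know that the two metrics define the same topology. Until then, limits and closures in $K$ refer to the original topology.

We claim that the closure $Q$ of $J\alpha$ is separable in the strong metric. Fix $s_i\to\infty$ in $J$ such that $u_{s_i}\to w$ and $s_i\alpha$ converges, say to $g_0$. Let $g\in Q\setminus J\alpha$. There are $t_i\to\infty$ in $J$ such that $t_i\alpha\to g$ and $u_{t_i}$ converges uniformly to some $w'\in C(X)$. After thinning $(s_i)$, we have $s_i>t_i$. By \eqref{eq:mono}, $\int u_s\,d\mu$ is nonincreasing in $s\in J$, and so it converges. Using \eqref{eq:mono} again,
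\[
\|u_{t_i}-U^{s_i-t_i}u_{s_i}\|_1=\int u_{t_i}\,d\mu-\int u_{s_i}\,d\mu\longrightarrow0.
\]
Hence $U^{s_i-t_i}w\to w'$ in $L^1$, that is, $w_{g_0-g}=w'$ almost everywhere. So $g\mapsto w_{g_0-g}$ embeds $Q\setminus J\alpha$, with the strong metric, isometrically in the image of $C(X)$ in $L^\infty(\mu)$. That image is separable and $J\alpha$ is countable, which proves the claim.

The set $(Q-Q)\cup\{0,\alpha\}$ is compact and strongly separable, and so is its $\kappa$-fold sumset, where $\kappa=\max\ord_J$. This sumset contains $\N\alpha$, so it is all of $K$. Thus, for each $\eta>0$, countably many closed strong balls of radius $\eta$ cover $K$. By Baire's theorem one of them has nonempty interior, and then $\{g:|g|\le2\eta\}$ is a neighborhood of $0$. The two topologies therefore agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Take $K$, $\alpha$ and $Z$ from Lemma~\ref{lem:group}, and let $\eta>0$. Choose $\delta\le\eta$ such that $|e\alpha|\le\eta$ for all $e\in E_\delta$, and choose $L$ such that any $L$ consecutive positive integers include an element of $E_\delta$. The set
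\[
V=\{z\in X:|w(f^j(z))-w(z)|<|j\alpha|+\eta\text{ for }0\le j\le L\}
\]
is an open neighborhood of $Z$, and so is $V'=\bigcap_{i=0}^Lf^{-i}(V)$. Every forward orbit enters $V'$. By compactness, there is an $M$ such that $X=\bigcup_{m=1}^Mf^{-m}(V')$.

Let $y\in X$ and $n>M+2L$. Choose $m\le M$ with $f^m(y)\in V'$, and then $e\in E_\delta\cap[m,m+L]$, so that $f^e(y)\in V$. Since $n-e>L$, we can write $n=e+j+e'$ with $e'\in E_\delta$ and $0\le j\le L$. Then $|j\alpha|\le|n\alpha|+2\eta$, and
\begin{align*}
w(f^n(y))&\le w(f^{e+j}(y))+\delta\le w(f^e(y))+|j\alpha|+\eta+\delta\\
&\le w(y)+|j\alpha|+\eta+2\delta\le w(y)+|n\alpha|+5\eta.\qedhere
\end{align*}
\end{proof}

\section{The lengths of $J$-chains}\label{sect:lengths}

\begin{defn}
For $x\in X$, let $\Lambda(x)$ be the set of $\lambda\in\C$ with $|\lambda|=1$ for which there exist continuous functions $\phi:X\to\C$ and $\theta:X\to\R$ with $\phi(x)\ne0$ and
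\begin{equation}\label{eq:dom}
|\phi\circ f-\lambda\phi|\le\theta-\theta\circ f\qquad\text{on }X.
\end{equation}
\end{defn}

The function $\theta$ is necessarily a Lyapunov function. If all Lyapunov functions are constant, then \eqref{eq:dom} says that $\phi$ is an eigenfunction.

\begin{thm}\label{thm:lengths}
Let $x\in\gr(f)$.
\begin{enumerate}
\item Let $J$ have finite order. For every metric and every $\ep>0$, there is a Bohr set $B$ with frequencies in $\Lambda(x)$ such that every sufficiently large $t\in B$ is the length of a $J$-chain from $x$ to $x$ of cost less than $\ep$.
\item For every Bohr set $B$ with frequencies in $\Lambda(x)$, there exist a metric and an $\ep>0$ such that every chain from $x$ to $x$ of cost less than $\ep$ has length in $B$.
\end{enumerate}
\end{thm}

We begin with some relations, in the style of \cite{A}. For a continuous self-map $F$ of a compact metrizable space, let $\Orb F$ be the set of pairs $(p,F^n(p))$ with $n\ge1$. Let $\Omega F$ be the set of pairs $(p,q)$ for which there exist $p_i\to p$ and $n_i\to\infty$ with $F^{n_i}(p_i)\to q$. Then $\Omega F$ is closed, and the closure of $\Orb F$ is $\Orb F\cup\Omega F$, which is contained in $\G F$. If $(p,q)\in\Omega F$, then $(F(p),q)$ and $(p,F(q))$ are in $\Omega F$. Set
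\[
\G_\infty F=\Omega F\cup(\G F\setminus\Orb F).
\]

\begin{lemma}\label{lem:shift}
If $(p,q)\in\G_\infty F$, then $(F(p),q)\in\G_\infty F$, and there is a point $q'$ with $F(q')=q$ and $(p,q')\in\G_\infty F$.
\end{lemma}

\begin{proof}
If $(p,q)\in\Omega F$, take $q'$ to be a limit point of $F^{n_i-1}(p_i)$. For the other case, consider the relations
\begin{gather*}
\{(p,q):q=F(p)\text{ or }(F(p),q)\in\G F\},\\
\{(p,F(q')):q'=p\text{ or }(p,q')\in\G F\}.
\end{gather*}
Each is closed, contains the graph of $F$, and is contained in $\G F$. The last property and the transitivity of $\G F$ show that each is transitive, so both equal $\G F$. Thus if $(p,q)\in\G F\setminus\Orb F$, then $(F(p),q)\in\G F$, and $(p,q')\in\G F$ for some preimage $q'$ of $q$. Neither pair is in $\Orb F$, since $(p,q)$ is not.
\end{proof}

Now fix $J$, $x$ and $d$ as in Section~\ref{sect:barrier}, and let $w$, $K$ and $\alpha$ be as in Theorem~\ref{thm:ap}. Define $F:X\times K\to X\times K$ by $F(y,g)=(f(y),g+\alpha)$. Translations of the second coordinate commute with $F$, so they preserve all of the relations above.

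\begin{lemma}\label{lem:transfer}
If $((y,g),(z,h))\in\G_\infty F$, then $w(z)\le w(y)+|h-g|$.
\end{lemma}

\begin{proof}
For pairs in $\Omega F$ this follows from Theorem~\ref{thm:ap}, because the times $n_i$ in the definition satisfy $n_i\alpha\to h-g$. To pass to $\G_\infty F$, let $\ell(y,g)=w(y)+|g|$, and define
\[
\psi^+(p)=\inf_{n\ge0}\ell(F^n(p)),\qquad \psi^-(q)=\inf\{\ell(p):(p,q)\in\Omega F\},
\]
where $\inf\emptyset=\infty$. The function $\psi^+$ is upper semicontinuous. Since $\Omega F$ is compact, $\psi^-$ is lower semicontinuous. We claim that
\begin{enumerate}
\item[(a)] $\psi^-(q)\le\psi^+(p)$ whenever $(p,q)\in\Omega F$;
\item[(b)] $\psi^-\circ F\le\psi^-$;
\item[(c)] $w(z)-|h|\le\psi^-(z,h)$;
\item[(d)] $\psi^+\le\psi^-$;
\item[(e)] $\psi^+\circ F\le\psi^+$.
\end{enumerate}
Statements (a) and (b) hold because $(p,q)\in\Omega F$ implies that $(F^n(p),q)$ and $(p,F(q))$ are in $\Omega F$. Statement (c) follows from the case of the lemma already proved. For (d), let $q=(z,h)$. By (c) and (b),
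\[
\ell(F^n(q))\le\psi^-(F^n(q))+2|h+n\alpha|\le\psi^-(q)+2|h+n\alpha|,
\]
and $|h+n\alpha|$ can be made arbitrarily small. For (e), take $q$ in the $\omega$-limit set of $p$. Then $(p,q)\in\Omega F$, and the orbit of $q$ lies in the closure of the orbit of $F(p)$. So $\psi^+(F(p))\le\psi^+(q)\le\psi^-(q)\le\psi^+(p)$, by (d) and (a).

Let $\mathcal R=\{(p,q):\psi^-(q)\le\psi^+(p)\}$. This relation is closed by semicontinuity and contains $\Omega F$ by (a), so $\Orb F\cup\mathcal R$ is closed. By (d), $\mathcal R$ is transitive. By (b) and (e), composing $\mathcal R$ with $\Orb F$ on either side gives a subset of $\mathcal R$. Hence $\Orb F\cup\mathcal R$ is transitive, and so it contains $\G F$. It follows that $\G_\infty F\subset\mathcal R$.

Finally, given a pair as in the statement, we may translate it so that $g=0$. Then $w(z)-|h|\le\psi^-(z,h)\le\psi^+(y,0)\le w(y)$.
\end{proof}

\begin{lemma}\label{lem:cost}
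For every $\ep>0$ there is an $s$ with the following property. If $((x,0),(y,g))\in\G_\infty F$ and $t\ge s$, then there is a $J$-chain of length $t$ from $x$ to $y$ of cost less than $|t\alpha-g|+\ep$.
\end{lemma}

\begin{proof}
Choose $s\in J$ with $\|u_s-w\|<\ep/2$. Applying Lemma~\ref{lem:shift} repeatedly, we find a point $z$ with $f^{t-s}(z)=y$ and
\[
\bigl((f^s(x),s\alpha),\,(z,g-(t-s)\alpha)\bigr)\in\G_\infty F.
\]
By Lemma~\ref{lem:transfer}, $w(z)\le w(f^s(x))+|t\alpha-g|$. Since $u_s(f^s(x))=0$, this gives $u_s(z)<|t\alpha-g|+\ep$. Take a $J$-chain of length $s$ from $x$ to $z$ whose cost is below this bound, and continue it along the orbit of $z$ for $t-s$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
(1) Construct $K$ and $F$ for the given $J$, $x$ and metric, and let
\[
H=\{g\in K:((x,0),(x,g))\in\G F\}.
\]
We first show that $0\in H$. If $\Theta$ is a Lyapunov function for $F$, then its Haar average $\theta(y)=\int_K\Theta(y,g)\,dg$ is a Lyapunov function for $f$. Since $x\in\gr(f)$, the nonnegative continuous function $g\mapsto\Theta(x,g)-\Theta(F(x,g))$ has integral zero, and so it vanishes. By Proposition~\ref{prop:known}(1), $0\in H$. The set $H$ is closed, and it is a semigroup by transitivity and translation invariance. Thus it is a closed subgroup.

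For $g\in H$, the pair $((x,0),(x,g))$ lies in $\G_\infty F$. Indeed, if it is in $\Orb F$, then $f^n(x)=x$ and $g=n\alpha$ for some $n\ge1$. Choosing $m_i\to\infty$ with $m_in\alpha\to0$ then shows that it is also in $\Omega F$. So by Lemma~\ref{lem:cost}, every sufficiently large $t$ with $\dist(t\alpha,H)<\ep/2$ is the length of a $J$-chain from $x$ to $x$ of cost less than $\ep$.

The characters of $K/H$ separate its points. By compactness, there exist characters $\chi_1,\dots,\chi_r$ of $K$ that are trivial on $H$, and an $\eta>0$, such that $\max_i|\chi_i(g)-1|<\eta$ implies $\dist(g,H)<\ep/2$. Let $B$ be the Bohr set determined by $\eta$ and the frequencies $\chi_i(\alpha)$. It remains to show that $\chi(\alpha)\in\Lambda(x)$ for every character $\chi$ that is trivial on $H$.

Consider the functions $g\mapsto\Theta(x,g)$, where $\Theta$ ranges over the Lyapunov functions for $F$. By Proposition~\ref{prop:known}(2), they are constant on the cosets of $H$ and separate distinct cosets. Constants are Lyapunov functions, and so are sums of Lyapunov functions and products of nonnegative ones. Hence the linear span of these functions is an algebra, which is dense in $C(K/H)$ by the Stone--Weierstrass theorem. We can therefore choose $\Theta$ so that
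\[
\phi(y)=\int_K\Theta(y,g)\chi(g)\,dg
\]
is nonzero at $y=x$. With $\theta$ the Haar average of $\Theta$ and $\lambda=\chi(\alpha)$, we have
\[
|\phi(y)-\lambda^{-1}\phi(f(y))|=\left|\int_K\bigl(\Theta(y,g)-\Theta(F(y,g))\bigr)\chi(g)\,dg\right|\le\theta(y)-\theta(f(y)),
\]
because the difference inside the integral is nonnegative. This is \eqref{eq:dom}.

(2) Let $B$ be determined by $\eta$ and $\lambda_1,\dots,\lambda_r\in\Lambda(x)$. Choose corresponding pairs $(\phi_i,\theta_i)$, scaled so that $|\phi_i(x)|=1$. Starting from any metric $d$, define
\[
d'(y,z)=d(y,z)+\sum_{i=1}^r\bigl(|\phi_i(y)-\phi_i(z)|+|\theta_i(y)-\theta_i(z)|\bigr).
\]
For any chain $(x_0,\dots,x_n)$ from $x$ to $x$, \eqref{eq:dom} gives
\[
|\phi_i(x_k)-\lambda_i\phi_i(x_{k-1})|\le d'(f(x_{k-1}),x_k)+\theta_i(x_{k-1})-\theta_i(x_k).
\]
Summing over $k$, we see that $|1-\lambda_i^n|=|\phi_i(x_n)-\lambda_i^n\phi_i(x_0)|$ is at most the $d'$-cost of the chain. So $d'$ and $\ep=\eta$ have the required property.
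\end{proof}

The same argument shows that restricting the jumps to $J$ preserves the whole relation $\G f$.

\begin{cor}\label{cor:relation}
If $J$ has finite order and $(x,y)\in\G f$, then for every metric there are $J$-chains from $x$ to $y$ of arbitrarily small cost.
\end{cor}

\begin{proof}
This is clear if $(x,y)\in\Orb f$. Otherwise, construct $K$ and $F$ for $J$, $x$ and the given metric. The set of pairs $(z,z')$ such that $((z,0),(z',g))\in\G F$ for some $g$ is closed and transitive and contains the graph of $f$. So $((x,0),(y,g))\in\G F\setminus\Orb F$ for some $g$. Apply Lemma~\ref{lem:cost} with $t$ large and $t\alpha$ close to $g$.
\end{proof}

\section{Generalized recurrence along sets of times}\label{sect:times}

\begin{thm}\label{thm:main}
For $J,T\subset\N$, the following are equivalent.
\begin{enumerate}
\item $\gr_{J,T}(f)=\gr(f)$ for every continuous map $f$ of a compact metric space.
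\item $\gr_{J,T}(f)=\gr(f)$ for every homeomorphism $f$ of a compact metric space.
\item $J$ has finite order and $T$ is a set of Bohr recurrence.
\end{enumerate}
\end{thm}

\begin{proof}
A set of Bohr recurrence meets every Bohr set in an infinite set, so (3) implies (1) by Theorem~\ref{thm:lengths}(1). Obviously (1) implies (2).

Suppose that $T$ misses a Bohr set with frequencies $\lambda_1,\dots,\lambda_r$, and let $f$ be the rotation of the $r$-torus by $(\lambda_1,\dots,\lambda_r)$. Every point $x$ is in $\gr(f)$, and the coordinate functions, with $\theta=0$, show that $\lambda_i\in\Lambda(x)$. By Theorem~\ref{thm:lengths}(2), $\gr_{J,T}(f)$ is empty, so (2) fails. If $J$ does not have finite order, then (2) fails by the next proposition.
\end{proof}

\begin{prop}\label{prop:example}
If $J$ does not have finite order, then there exist a homeomorphism $f$ of a compact metric space $(X,d)$ and a nonwandering point $x$ such that every $J$-chain from $x$ to $x$ has cost at least $1$. In particular, $x\in\gr(f)\setminus\gr_{J,\N}(f)$.
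\end{prop}

\begin{proof}
We build orbits that climb from height $0$ to height $1$, but gain very little between any two permitted jump times. For each $j\ge2$, choose $n_j$ with $\ord_J(n_j)\ge j$, and define $\xi_j\in[0,1]^\Z$ by
\[
\xi_j(i)=\begin{cases}1&\text{if }i<0,\\ \min\{1,\ord_J(i)/j\}&\text{if }0\le i\le n_j,\\ 0&\text{if }i>n_j.\end{cases}
\]
Thus $\xi_j(0)=0$, $\xi_j(1)=1/j$ and $\xi_j(n_j)=1$. For $e\in D(J)$ and $i\ge0$ we have $\ord_J(i+e)\le\ord_J(i)+1$, and so
\begin{equation}\label{eq:climb}
\xi_j(i+e)\le\begin{cases}\xi_j(i)+1/j&\text{if }0\le i\le n_j,\\ \xi_j(i)&\text{otherwise.}\end{cases}
\end{equation}

Let $f$ be the shift, $f(y)(i)=y(i+1)$. Let $Y\subset[0,1]^\Z$ be the closed set of nonincreasing sequences, and let
\[
X=Y\cup\{f^i(\xi_j):i\in\Z,\ j\ge2\}.
\]
The points $f^i(\xi_j)$ are not in $Y$. They are distinct, since the position of the first entry different from $1$ determines $i$ and the next entry determines $j$. All of their accumulation points lie in $Y$: for fixed $j$ the limits are constant sequences, and as $j\to\infty$ we can use \eqref{eq:climb} with $e=1$. Hence $X$ is compact, $f$ is a homeomorphism of $X$, and the points of $X\setminus Y$ are isolated.

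Set $\rho(f^i(\xi_j))=1/j$ for $0\le i\le n_j$, and $\rho=0$ at all other points. By \eqref{eq:climb},
\begin{equation}\label{eq:gain}
f^e(y)(0)\le y(0)+\rho(y)\qquad\text{for all $y\in X$ and $e\in D(J)$.}
\end{equation}
For $y\ne z$, define
\[
d(y,z)=\rho(y)+\rho(z)+\sum_{i\in\Z}2^{-|i|}|y(i)-z(i)|.
\]
This is a metric. It is compatible with the topology because, for each $\eta>0$, the set $\{\rho>\eta\}$ consists of finitely many isolated points.

Let $x(i)=1$ for $i\le0$ and $x(i)=0$ for $i>0$. By \eqref{eq:climb} with $e=1$, both $f^{-1}(\xi_j)$ and $f^{n_j}(\xi_j)$ converge to $x$ as $j\to\infty$. So $x$ is nonwandering, and therefore $x\in\gr(f)$.

Consider a $J$-chain $(x_0,\dots,x_n)$ from $x$ to $x$. Since $x$ is not periodic, the chain jumps at least once. Let $t_1<\dots<t_m$ be its jump times, and put $z_k=f(x_{t_k-1})$ and $y_k=x_{t_k}$, so that $z_k\ne y_k$. We have $z_1=f^{t_1}(x)$ and $y_m=f^{t_m-n}(x)$, so $z_1(0)=0$ and $y_m(0)=1$. For $k<m$, we have $z_{k+1}=f^{t_{k+1}-t_k}(y_k)$ with $t_{k+1}-t_k\in D(J)$, and \eqref{eq:gain} gives
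\[
z_{k+1}(0)\le y_k(0)+\rho(y_k)\le z_k(0)+d(z_k,y_k).
\]
Also $y_m(0)\le z_m(0)+d(z_m,y_m)$. Adding these inequalities yields $1\le\sum_{k=1}^md(z_k,y_k)$.
\end{proof}

Combining Theorem~\ref{thm:main} with Example~\ref{ex:sets} gives the following.

\begin{cor}
We have $\gr_{S,S}(f)=\gr(f)$ for every $f$ if $S$ is $k\N$, the set of $m$th powers, or $\{p-1:p\text{ prime}\}$. If $S$ is the set of primes or the set of powers of $2$, then equality fails for some homeomorphism.
\end{cor}

When $T$ is not a set of Bohr recurrence, we can still say exactly which points survive.

\begin{thm}\label{thm:pointwise}
Let $J$ have finite order, and let $T\subset\N$. A point $x\in\gr(f)$ is in $\gr_{J,T}(f)$ if and only if either $f^n(x)=x$ for some $n\in T$, or $T\cap B$ is infinite for every Bohr set $B$ with frequencies in $\Lambda(x)$.
\end{thm}

\begin{proof}
The first alternative is clearly sufficient, and the second is sufficient by Theorem~\ref{thm:lengths}(1). Conversely, let $x\in\gr_{J,T}(f)$, and suppose that $T\cap B$ is finite for some such $B$. In the metric given by Theorem~\ref{thm:lengths}(2), there are chains from $x$ to $x$ of arbitrarily small cost with lengths in $T\cap B$. Some length $n\in T$ then occurs with arbitrarily small cost, and $f^n(x)=x$ by continuity.
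\end{proof}

\begin{remark}
The space in Proposition~\ref{prop:example} is not a manifold. We do not know whether a weaker condition on $J$ suffices for diffeomorphisms of compact manifolds.
\end{remark}

\section{Relation to ordinary and strong chain recurrence}\label{sect:relation}

Both conditions in Theorem~\ref{thm:main} weaken considerably for the chain recurrent set $\crec(f)$. Let $\crec_{J,T}(f)$ be the set of $x$ such that, for every $\ep>0$, there is a $J$-chain from $x$ to $x$ with length in $T$ and all errors at most $\ep$. This set does not depend on the metric. We use the standard facts (see \cite{A}) that $f(\crec(f))=\crec(f)=\crec(f^k)$, and that a chain recurrent point is chain equivalent to every point of its forward orbit.

\begin{prop}
We have $\crec_{J,T}(f)=\crec(f)$ for every $f$ if and only if $J$ is infinite and $T$ contains a multiple of every positive integer.
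\end{prop}

\begin{proof}
If $J$ is finite, then $\crec_{J,T}(f)\subset\gr(f)$, and $\gr(f)$ can be smaller than $\crec(f)$ (\cite[Ex.~2.4]{W1}). If $T$ misses $k\N$, then equality fails for a cyclic permutation of $k$ points.

For the converse, let $x\in\crec(f)$ and $\ep>0$. For $s\in J$, let $P_s$ be the set of points $f(x_{s-1})$, where $(x_0,\dots,x_s)$ ranges over the $J$-chains that start at $x$ and have all errors at most $\ep$. Let $R_s$ be the open $\ep$-neighborhood of $P_s$. Every point of $R_s$ is the end of such a chain of length $s$. Moreover $f^s(x)\in R_s$, and $f^{s'-s}(R_s)\subset P_{s'}$ for $s<s'$ in $J$.

By compactness of the hyperspace of $X$, there exist $s<s'$ in $J$ such that $P_{s'}$ lies in the $\ep/2$-neighborhood of $P_s$. Put $k=s'-s$. Then a chain for $f^k$ with errors less than $\ep/2$ cannot leave $R_s$. Choose $t\in T$ divisible by $ks$, and $z\in\crec(f)$ with $f^{t-s}(z)=x$. The point $f^s(x)=f^t(z)$ is on the $f^k$-orbit of $z\in\crec(f^k)$, so there is such a chain from $f^s(x)$ to $z$. Hence $z\in R_s$. Continuing along the orbit of $z$ gives a $J$-chain of length $t$ from $x$ to $x$ with all errors at most $\ep$.
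\end{proof}

Finally, fix a metric $d$, and let $\scr_d(f)$ be the set of points joined to themselves by chains of arbitrarily small cost. Here the jumps cannot be restricted even to $2\N$, since $\scr_d(f^2)$ may differ from $\scr_d(f)$ (\cite{Y}, \cite[\S5]{W1}). The statement about lengths does survive, and it strengthens the IP-set of \cite{W2} to a Bohr set. (Compare \cite{AW} for the strong chain transitive case.) The proof applies the usual argument for contraction semigroups (\cite{DS}) to the discrete Lax--Oleinik operator (see \cite{Zav}).

\begin{prop}
If $x\in\scr_d(f)$ and $\ep>0$, then the lengths of the chains from $x$ to $x$ of cost less than $\ep$ contain a Bohr set.
\end{prop}

\begin{proof}
Define $u_t$ as in Section~\ref{sect:barrier}, with $J=\N$. Then $u_{t+1}=\mathcal Lu_t$, where
\[
\mathcal Lu(y)=\min_{z\in X}\bigl(u(z)+d(f(z),y)\bigr).
\]
The map $\mathcal L$ does not increase distances in $C(X)$, and it maps the compact set $Y$ of limit points of $(u_t)$ onto itself. It is therefore an isometry of $Y$, and the closure $K$ of its powers in the isometry group of $Y$ is a compact abelian group. Choose $t_i\to\infty$ and $v,v_0\in Y$ with $u_{t_i}\to v$ and $(\mathcal L|_Y)^{-t_i}v\to v_0$. The sequence $\|u_t-\mathcal L^tv_0\|$ is nonincreasing and tends to zero along $(t_i)$. Hence $u_t(x)-\psi(\mathcal L^t)\to0$, where $\psi(g)=(gv_0)(x)$ is a continuous nonnegative function on $K$.

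Concatenating chains shows that $u_{t+t'}(x)\le u_t(x)+u_{t'}(x)$, and so also that $\liminf_{t\to\infty}u_t(x)=0$. Thus the zero set of $\psi$ is a nonempty closed subsemigroup of $K$, and it contains the identity. It follows that $\psi(\mathcal L^t)<\ep/2$ on a Bohr set, and $u_t(x)<\ep$ for all but finitely many $t$ in that set. Intersecting with $k\N$ for a large $k$ removes the exceptions.
\end{proof}

\end{document}
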